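\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\gc}{\tilde g}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tHess}{\widetilde{\operatorname{Hess}}\,}
\newcommand{\tRic}{\widetilde{\operatorname{Ric}}}
\newcommand{\tRm}{\widetilde{\operatorname{Rm}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title[Harmonic maps and Yang--Mills connections in conformal spheres]{On the stability of harmonic maps and\\ Yang--Mills connections in conformal spheres}
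\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nonnegatively curved metric conformal to the round one on $S^n$, $n\ge5$, carries no nonflat stable Yang--Mills connection and receives no nonconstant stable harmonic map. For the second statement, nonnegative scalar curvature is enough when $n\ge6$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed Riemannian manifold. Harmonic maps into or out of $M$ are the critical points of the Dirichlet energy, and Yang--Mills connections over $M$ are the critical points of the squared $L^2$-norm of the curvature. A critical point is called \emph{stable} (or weakly stable) if the second variation is nonnegative in every direction. Constant maps and flat connections are stable, and one would like to know which conditions on $M$ rule out all other examples.

For minimal submanifolds, Lawson and Simons \cite{LS73} proposed $\frac14$-pinching as the right condition. We call $M$ \emph{$\delta$-pinched} if its sectional curvatures are positive and satisfy $K_{\min}(x)>\delta K_{\max}(x)$ at every point $x$. Their conjecture has two counterparts, which date from the 1980s (see \cite{How85,KOT86,Oka89}, and \cite{HW26b} for a recent statement of the first). They predict that a closed, simply connected, $\frac14$-pinched manifold
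\begin{itemize}
\item[(YM)] carries no nonflat stable Yang--Mills connection, if $n\ge5$;
\item[(H)] is neither the target nor the domain of a nonconstant stable harmonic map, if $n\ge3$.
\end{itemize}

In this paper we study these problems for metrics conformal to the round one. It turns out that, for connections and for maps into the sphere, no pinching is needed.

\begin{theorem}\label{thm:main}
Let $n\ge5$, and let $\gc$ be a metric on $S^n$ that is conformal to the round one and has nonnegative sectional curvature. Then
\begin{enumerate}[label={\normalfont(\roman*)}]
\item every stable Yang--Mills connection over $(S^n,\gc)$, on any principal bundle with compact structure group, is flat;
\item every stable harmonic map from a closed Riemannian manifold into $(S^n,\gc)$ is constant.
\end{enumerate}
\end{theorem}

Part (ii) is a special case of a much stronger statement, in which the target need not be complete.

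\begin{theorem}\label{thm:scalar}
Let $(N^n,\gc)$ be a Riemannian manifold that admits a conformal immersion into $S^n$. Assume that one of the following holds:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $n\ge6$ and $\gc$ has nonnegative scalar curvature;
\item $n=5$ and $\tilde K(E_1,E_2)+\tilde K(E_3,E_4)\ge0$ for all orthonormal vectors $E_1,\dots,E_4$.
\end{enumerate}
Then every stable harmonic map from a closed Riemannian manifold into $(N,\gc)$ is constant.
\end{theorem}

For conformally flat metrics, the condition in (b) means nonnegative isotropic curvature. For maps out of the sphere we need a stronger assumption.

\begin{theorem}\label{thm:domain}
Let $n\ge3$, and let $\gc$ be a metric on $S^n$ that is conformal to the round one and has nonnegative Schouten tensor; this is the case if $\gc$ is $\frac12$-pinched. Then every stable harmonic map from $(S^n,\gc)$ into a Riemannian manifold is constant.
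\end{theorem}

\begin{remark}
By Kuiper's theorem \cite{Kui49}, a closed, simply connected, locally conformally flat manifold is conformal to the round sphere. Theorem~\ref{thm:main} therefore settles (YM), and the target half of (H) in dimensions $n\ge5$, for all locally conformally flat manifolds. We do not prove the conjectures for general metrics. For the domain half of (H), Theorem~\ref{thm:domain} reaches the constant $\frac12$ and not $\frac14$.
\end{remark}

\subsection{Previous results}

On the round sphere, (YM) is a theorem of Simons, presented by Bourguignon and Lawson in \cite{BL81}. The two halves of (H) are due to Leung \cite{Leu82} and Xin \cite{Xin80}. All three proofs average the second variation over the gradients of the linear functions. Beyond the round metric, the following is known.

\begin{itemize}
\item \emph{Strong pinching.} Howard \cite{How85} excluded stable harmonic maps into sufficiently pinched manifolds, and Okayasu \cite{Oka89} obtained the dimension-free constant $0.83$ for harmonic maps. For connections, pinching constants depending on $n$ were found by Ohnita and Pan \cite{OP90} and by Han and Wen \cite{HW26b}.

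\item \emph{Submanifolds and symmetric spaces.} Howard and Wei \cite{HW86}, for maps, and Kobayashi, Ohnita and Takeuchi \cite{KOT86}, for connections, gave criteria in terms of the second fundamental form of an isometric immersion into Euclidean space.

\item \emph{Harmonic two-spheres.} Micallef and Moore \cite{MM88} showed that nonconstant harmonic two-spheres are unstable in manifolds of positive isotropic curvature. Their argument uses the complex structure of the domain.

\item \emph{Conformal spheres.} Franz and Trinca \cite{FT23} proved that a $\delta$-pinched conformal sphere has no closed stable minimal submanifold of dimension $2\le k\le n-\delta^{-1}$. An improvement by H.~Chen and a free boundary version are described in \cite{dCST24}. The result closest to Theorem~\ref{thm:main}(i) is due to Han and Wen \cite{HW26a}. They exclude nonflat stable connections on conformal spheres under a condition on the conformal factor, which holds near the round metric in the $C^2$ topology.
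\end{itemize}

The metrics in Theorem~\ref{thm:main} can be arbitrarily far from round. They may contain flat regions and arbitrarily long cylinders. Those in Theorem~\ref{thm:scalar} may in addition have many necks and very negative Ricci curvature. We know of no earlier result that derives the instability of all harmonic maps from a sign condition on the scalar curvature of the target.

\subsection{Heuristics and further developments}

The products $S^k\times\mathbb H^{n-k}$ explain why scalar curvature can play a role. They are conformal to open subsets of $S^n$, and for $k\ge2$ their scalar curvature is nonnegative exactly when $k\ge n/2$. On the other hand, the inclusion of the factor $S^k$ is a stable harmonic map only for $k\le2$. These two ranges are disjoint once $n\ge5$.

In Proposition~\ref{prop:sharp} we close up $S^2\times\mathbb H^{n-2}$ to show that Theorem~\ref{thm:scalar} has no analogue for $n=3,4$. We do not know whether nonnegative scalar curvature suffices for $n=5$. The bound $n\ge5$ in Theorem~\ref{thm:main}(i) is also sharp, because instantons are stable for every metric conformal to the round $S^4$.

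A simply connected, locally conformally flat manifold immerses conformally into the sphere \cite{Kui49}, and lifting a map to a cover of the target does not change its second variation. Thus Theorem~\ref{thm:scalar} has the following consequence.

\begin{corollary}
Let $N$ be a locally conformally flat manifold of dimension at least six with nonnegative scalar curvature. Then every stable harmonic map from a closed simply connected manifold into $N$ is constant.
\end{corollary}

In particular $N$ contains no stable minimal two-sphere, which is the hypothesis on the target in the existence theory of Karpukhin and Stern \cite{KS24}. The proof of Theorem~\ref{thm:scalar} also applies to some conformal classes that are not flat; see Remark~\ref{rem:other}.

\subsection{Idea of the proof and structure of the paper}

We follow the two-step scheme of Franz and Trinca \cite{FT23}. First, they trace the second variation over the rescaled fields $e^{-f}V$, where $e^{2f}$ is the conformal factor and $V$ is the gradient of a linear function. This gives a curvature term and an error that is quadratic in $\nabla f$. Second, they control the error by the first variation formula, applied to a multiple of $\nabla f$. That step produces curvature with the wrong sign, and this is why they need pinching.

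Our main observation is that the scheme has two free parameters: the exponent in the rescaling, and the multiple of the first variation that one subtracts. For maps into the sphere they can be chosen so that all gradient terms are nonpositive and the curvature terms add up to the scalar curvature. For connections and maps defined on the sphere, the first variation is the stress-energy identity (see \cite{BE81,Pri83}). For connections, the remaining error has a sign because the curvature is a two-form. For maps it does not, and we control it by choosing a well-centred round metric in the conformal class.

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:prelim} collects the conformal formulas and constructs the well-centred round metric. In Section~\ref{sec:variation} we compute the variations along single vector fields. In Section~\ref{sec:proof} we take traces and prove the theorems.

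\section{Setting and notation}\label{sec:notation}

Let $(S^n,g)$ be the unit sphere in $\R^{n+1}$, with $n\ge3$, and let $\gc=e^{2f}g$ with $f$ smooth. In the setting of Theorem~\ref{thm:scalar}, we pull $g$ and all functions and vector fields on $S^n$ back to $N$ by the conformal immersion. Then $\gc=e^{2f}g$ with $f\in C^\infty(N)$, and all pointwise formulas are unchanged. Maps and connections are smooth, and closed manifolds are connected. We use the following conventions.

\begin{itemize}
\item The symbols $\nabla$, $\Hess$, $\Delta=\tr\Hess$, $\scal\cdot\cdot$, $|\cdot|$ and the volume element $dg$ refer to $g$. A tilde marks the corresponding objects of $\gc$. We write $|X\wedge Y|^2=|X|^2|Y|^2-\scal XY^2$.

\item $\tRm$, $\tilde K$, $\tRic$ and $\tilde R$ are the Riemann, sectional, Ricci and scalar curvatures of $\gc$. The sign is such that $\tRm(X,Y,X,Y)=\tilde K(X,Y)$ for $\gc$-orthonormal $X,Y$. The Schouten tensor $\tilde P$ and its $\gc$-trace $\tilde J$ are given by
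\begin{equation}\label{eq:schouten}
\tRic=(n-2)\tilde P+\tilde J\gc,\qquad \tilde J=\frac{\tilde R}{2(n-1)}.
\end{equation}

\item $x_1,\dots,x_{n+1}$ are the coordinate functions on $S^n$, and $V_\alpha=\nabla x_\alpha$. For every tangent vector $X$,
\begin{equation}\label{eq:frames}
\sum_\alpha x_\alpha^2=1,\qquad \sum_\alpha x_\alpha V_\alpha=0,\qquad \sum_\alpha\scal X{V_\alpha}V_\alpha=X,\qquad \nabla_XV_\alpha=-x_\alpha X .
\end{equation}

\item Let $u\colon\Sigma\to(N,\gc)$ be a harmonic map from a closed manifold, and let $\{e_i\}$ be a local orthonormal frame of $\Sigma$. For a vector field $W$ on $N$, the second variation of the energy in the direction $W\circ u$ is (see \cite{Smi75})
\[
\tilde Q(W)=\int_\Sigma\sum_i\tilde q_{du(e_i)}(W),\qquad\text{where}\quad \tilde q_X(W)=|\tilde\nabla_XW|^2_{\gc}-\tRm(X,W,X,W).
\]

\item When the sphere is the domain, we treat both problems together. We let $\omega$ be either the differential $du$ of a map, with $p=1$, or the curvature $F$ of a connection, with $p=2$. In both cases $\omega$ is a $p$-form with values in a Euclidean vector bundle. In a $g$-orthonormal frame we set
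\[
|\omega|^2=\sum_{i_1<\dots<i_p}|\omega_{i_1\dots i_p}|^2,\qquad T(X,Y)=\scal{\iota_X\omega}{\iota_Y\omega},
\]
so that $T\ge0$ and $\tr T=p|\omega|^2$. We also set $m=n-2p$.

\item The energy of $\omega$ with respect to a metric $\gamma$ on $S^n$ is $E(\gamma)=\frac12\int|\omega|_\gamma^2\,d\gamma$. In particular,
\begin{equation}\label{eq:weight}
E(e^{2f}\gamma)=\frac12\int_{S^n}e^{mf}|\omega|^2_\gamma\,d\gamma .
\end{equation}
\end{itemize}

\section{Preliminaries in conformal geometry}\label{sec:prelim}

We start with the standard transformation laws.

\begin{proposition}[{see \cite[Theorem 1.159]{Bes87}}]\label{prop:conf}
The following identities hold.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $\tilde\nabla_XY=\nabla_XY+X(f)Y+Y(f)X-\scal XY\nabla f$ for all vector fields $X,Y$.
\item $\tilde P=\frac12g-\Hess f+df\otimes df-\frac12|\nabla f|^2g$.
\item $\tilde K(X,Y)=\tilde P(X,X)+\tilde P(Y,Y)$ for all $\gc$-orthonormal $X,Y$.
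\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:hess}
For every tangent vector $X$,
\[
\tHess f(X,X)=\tfrac12|X|^2+\tfrac12|X\wedge\nabla f|^2-\tfrac12X(f)^2-\tilde P(X,X).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:conf}(i), $\tHess f(X,X)=\Hess f(X,X)-2X(f)^2+|X|^2|\nabla f|^2$. Substitute $\Hess f$ from Proposition~\ref{prop:conf}(ii), and use $|X|^2|\nabla f|^2=|X\wedge\nabla f|^2+X(f)^2$.
\end{proof}

The pullback of $g$ by a M\"obius transformation is again a unit round metric conformal to $\gc$, so it can serve as the reference metric. The next lemma uses this freedom, and is needed only for Theorem~\ref{thm:domain}. The convexity property \eqref{eq:sturm} is the one behind the Harnack inequality in \cite{Via02}.

\begin{lemma}\label{lem:centre}
Assume that $\gc$ is defined on all of $S^n$ and that $\tilde P\ge0$. Then the reference round metric can be chosen so that $|\nabla f|<1$ everywhere.
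\end{lemma}

\begin{proof}
The M\"obius pullbacks of $g$ are the metrics
\[
g_a=\frac{1-|a|^2}{(1+\scal ax)^2}\,g,\qquad a\in\R^{n+1},\quad |a|<1 .
\]
Writing $\gc=e^{2f_a}g_a$, we have
\[
e^{-f_a}=e^{-f}\,\frac{\sqrt{1-|a|^2}}{1+\scal ax}.
\]
Evaluating at $x=-a/|a|$ shows that $\max e^{-f_a}\to\infty$ as $|a|\to1$. Hence $\max e^{-f_a}$ attains its minimum over $a$. After changing the reference metric, we may assume that it does so at $a=0$. Put $\mu=\max e^{-f}$.

We claim that for each $z\in S^n$ there is a maximum point $y$ of $e^{-f}$ with $\scal yz\ge0$. Suppose not, and take $a=-sz$ with $s>0$. On the open hemisphere $\{\scal xz<0\}$ we have $e^{-f_a}\le\sqrt{1-s^2}\,\mu$. On the complementary closed hemisphere the maximum of $e^{-f}$ is less than $\mu$, and so is that of $e^{-f_a}$ for small $s$. This contradicts the minimality of $a=0$ and proves the claim.

Now let $w=e^{-f/2}$, and restrict $f$ and $w$ to a unit speed geodesic of $g$. Proposition~\ref{prop:conf}(ii) and $\tilde P\ge0$ give
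\[
f''\le\tfrac12+(f')^2-\tfrac12|\nabla f|^2\le\tfrac12+\tfrac12(f')^2 .
\]
Since $w''=\big(\frac14(f')^2-\frac12f''\big)w$, the function $\psi=w''+\frac14w$ is nonnegative. Therefore, for $0\le t\le2\pi$,
\begin{equation}\label{eq:sturm}
w(t)-w(0)\cos\frac t2-2w'(0)\sin\frac t2=2\int_0^t\sin\Big(\frac{t-s}2\Big)\psi(s)\,ds\ge0 .
\end{equation}

We apply \eqref{eq:sturm} twice. First, take the geodesic from $y$ to $z$, with $y$ as in the claim. It has length at most $\pi/2$ and $w'(0)=0$, so
\begin{equation}\label{eq:lower}
e^{-f(z)}\ge\mu/2\qquad\text{for all } z\in S^n.
\end{equation}
Second, take a geodesic leaving $z$ with $w'(0)=|\nabla w|(z)$, and maximize over $t\in[0,\pi]$. This gives, at $z$,
\[
\mu\ge w^2+4|\nabla w|^2=e^{-f}\big(1+|\nabla f|^2\big).
\]
The two inequalities imply $|\nabla f|\le1$. If $|\nabla f|=1$ at some point, then equality holds in \eqref{eq:lower} there. That point is then a minimum of $e^{-f}$, so $\nabla f=0$ at it, a contradiction.
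\end{proof}

\section{Second variation of the energies after a conformal change of metric}\label{sec:variation}

We begin with variations in the target. For $b\in\R$ we consider the vector fields
\begin{equation}\label{eq:W}
W_\alpha=e^{(b-1)f}V_\alpha,\qquad\alpha=1,\dots,n+1.
\end{equation}
For $b=0$ these are the fields used in \cite{FT23}.

\begin{lemma}\label{lem:derivative}
Given a tangent vector $X$, let $B$ be the skew-symmetric endomorphism defined by $BY=Y(f)X-\scal XY\nabla f$. Then
\[
\tilde\nabla_XW_\alpha=e^{(b-1)f}\big(bX(f)V_\alpha+BV_\alpha-x_\alpha X\big).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:conf}(i) and \eqref{eq:frames}, $\tilde\nabla_XV_\alpha=-x_\alpha X+X(f)V_\alpha+BV_\alpha$. The derivative of the factor $e^{(b-1)f}$ contributes $(b-1)X(f)V_\alpha$.
\end{proof}

Next we consider variations in the domain. For a vector field $Y$ on $S^n$ with flow $\phi_t$, we keep $\omega$ fixed and set
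\[
E_Y(t)=E(\phi_t^*\gc).
\]

\begin{lemma}\label{lem:inner}
If $\omega$ comes from a stable harmonic map or a stable Yang--Mills connection on $(S^n,\gc)$, then $E_Y'(0)=0$ and $E_Y''(0)\ge0$ for every $Y$.
\end{lemma}

\begin{proof}
For a map $u$, a change of variables shows that $E_Y(t)$ is the $\gc$-energy of $u\circ\phi_{-t}$. For a connection $A$, let $\Phi_t$ be the flow of the $A$-horizontal lift of $Y$. It consists of bundle automorphisms covering $\phi_t$, and $E_Y(t)$ is the $\gc$-energy of $\Phi_{-t}^*A$. In both cases $E_Y$ is the energy along a smooth path through a stable critical point.
\end{proof}

\begin{lemma}\label{lem:second}
Let $\sigma_\alpha=V_\alpha(f)-x_\alpha$. For every $\omega$,
\[
E_{V_\alpha}''(0)=\frac m2\int_{S^n}\big(m\sigma_\alpha^2+V_\alpha(\sigma_\alpha)\big)|\omega|^2e^{mf}\,dg .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:frames} we have $\mathcal L_{V_\alpha}g=-2x_\alpha g$, and hence $\mathcal L_{V_\alpha}\gc=2\sigma_\alpha\gc$. Therefore $\phi_t^*\gc=e^{2f_t}g$, where $f_0=f$ and $\partial_tf_t=\sigma_\alpha\circ\phi_t$. By \eqref{eq:weight}, $E_{V_\alpha}(t)=\frac12\int e^{mf_t}|\omega|^2\,dg$. Differentiating twice gives the formula.
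\end{proof}

\begin{lemma}\label{lem:first}
For every $\omega$,
\[
E_{\nabla f}'(0)=\int_{S^n}\Big(\tfrac12\big(\Delta f+m|\nabla f|^2\big)|\omega|^2-\scal T{\Hess f}\Big)e^{mf}\,dg .
\]
\end{lemma}

\begin{proof}
Let $\gamma_t=\phi_t^*g$. By \eqref{eq:weight}, $E_{\nabla f}(t)=\frac12\int e^{m(f\circ\phi_t)}|\omega|^2_{\gamma_t}\,d\gamma_t$. At $t=0$ we have $\partial_t\gamma_t=2\Hess f$, and so
\[
\partial_t(f\circ\phi_t)=|\nabla f|^2,\qquad \partial_t|\omega|^2_{\gamma_t}=-2\scal T{\Hess f},\qquad \partial_t\,d\gamma_t=\Delta f\,dg .
\]
Adding the three contributions proves the lemma.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We first treat maps into the sphere. The following trace identity is pointwise and involves no map.

\begin{theorem}\label{thm:traceTarget}
Let $c>0$, let $W_\alpha$ be as in \eqref{eq:W} with $b=c/n$, and let $h=\frac n2e^{2bf}$. Then, for every tangent vector $X$,
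\begin{multline*}
\sum_\alpha\tilde q_X(W_\alpha)=\tHess h(X,X)\\
-e^{2bf}\Big[\frac{c-2}2|X|^2+\frac{c-4}2|X\wedge\nabla f|^2+\frac{c(2c-n)}{2n}X(f)^2+\big(\tRic-c\tilde P\big)(X,X)\Big].
\end{multline*}
\end{theorem}

\begin{proof}
Let $L=bX(f)\,\mathrm{Id}+B$, with $B$ as in Lemma~\ref{lem:derivative}. That lemma and \eqref{eq:frames} give
\[
\sum_\alpha|\tilde\nabla_XW_\alpha|^2_{\gc}=e^{2bf}\sum_\alpha|LV_\alpha-x_\alpha X|^2=e^{2bf}\big(|L|^2+|X|^2\big),
\]
where $|L|$ is the Hilbert--Schmidt norm. Since $B$ is skew-symmetric,
\[
|L|^2=nb^2X(f)^2+|B|^2=nb^2X(f)^2+2|X\wedge\nabla f|^2 .
\]
By \eqref{eq:frames}, summing a bilinear form over the vectors $e^{-f}V_\alpha$ gives its $\gc$-trace. Hence the curvature terms add up to $e^{2bf}\tRic(X,X)$, and
\begin{equation}\label{eq:A}
\sum_\alpha\tilde q_X(W_\alpha)=e^{2bf}\Big[|X|^2+2|X\wedge\nabla f|^2+nb^2X(f)^2-\tRic(X,X)\Big].
\end{equation}

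On the other hand, $\tHess h=nb\,e^{2bf}\big(\tHess f+2b\,df\otimes df\big)$ and $nb=c$. Lemma~\ref{lem:hess} then gives
\begin{equation}\label{eq:B}
\tHess h(X,X)=c\,e^{2bf}\Big[\tfrac12|X|^2+\tfrac12|X\wedge\nabla f|^2+\big(2b-\tfrac12\big)X(f)^2-\tilde P(X,X)\Big].
\end{equation}
Subtract \eqref{eq:B} from \eqref{eq:A}. The coefficient of $e^{2bf}X(f)^2$ is
\[
nb^2-2bc+\frac c2=\frac c2-\frac{c^2}n=-\frac{c(2c-n)}{2n},
\]
and the other coefficients are the ones stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Let $c=\max\{4,n-2\}$. Since $n\ge5$, we have $c\ge4$ and $2c>n$.

We check that $\tRic-c\tilde P\ge0$. In case (a) we have $c=n-2$, and \eqref{eq:schouten} gives
\[
\tRic-c\tilde P=\tilde J\gc\ge0 .
\]
In case (b) we have $c=4$ and $\tRic-c\tilde P=\tilde J\gc-\tilde P$. For a $\gc$-orthonormal basis $E_1,\dots,E_5$, Proposition~\ref{prop:conf}(iii) gives
\[
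\big(\tRic-c\tilde P\big)(E_5,E_5)=\sum_{j=1}^4\tilde P(E_j,E_j)=\tilde K(E_1,E_2)+\tilde K(E_3,E_4)\ge0 .
\]

In both cases, Theorem~\ref{thm:traceTarget} implies
\[
\sum_\alpha\tilde q_X(W_\alpha)\le\tHess h(X,X)-e^{2bf}|X|^2 .
\]
Let $u\colon\Sigma\to(N,\gc)$ be a stable harmonic map from a closed manifold. Because $u$ is harmonic,
\[
\sum_i\tHess h\big(du(e_i),du(e_i)\big)=\Delta_\Sigma(h\circ u),
\]
and this function integrates to zero. Therefore
\[
0\le\sum_\alpha\tilde Q(W_\alpha)\le-\int_\Sigma e^{2b(f\circ u)}\sum_i|du(e_i)|^2 .
\]
Hence $du=0$.
\end{proof}

\begin{remark}\label{rem:other}
Let $(N^n,g)$ be any submanifold of Euclidean space, with second fundamental form $\mathrm{II}$ and Schouten tensor $P$. Take as $V_\alpha$ the tangential projections of an orthonormal basis of the ambient space. Then $\sum_\alpha V_\alpha\otimes\nabla_XV_\alpha=0$ and $\sum_\alpha|\nabla_XV_\alpha|^2=|\mathrm{II}(X,\cdot)|^2$. So \eqref{eq:A} holds with $|\mathrm{II}(X,\cdot)|^2$ in place of the term $|X|^2$, and \eqref{eq:B} holds with $P(X,X)$ in place of the term $\frac12|X|^2$. Consequently, if $n\ge6$ and
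\[
|\mathrm{II}(X,\cdot)|^2<(n-2)P(X,X)\qquad\text{for all }X\ne0,
\]
the conclusion of Theorem~\ref{thm:scalar} holds for every metric conformal to $g$ with nonnegative scalar curvature. This condition is open. It holds for the product $S^k\times S^k$ of unit spheres when $k\ge4$, where it reads $1<(k-1)^2/(2k-1)$.
\end{remark}

We turn to connections and maps defined on the sphere. Again the trace identity does not require $\omega$ to be critical.

\begin{theorem}\label{thm:traceDomain}
For every $\omega$,
\[
\sum_\alpha E''_{V_\alpha}(0)=mE'_{\nabla f}(0)-\frac m2\int_{S^n}\Big[p\big(1+|\nabla f|^2\big)|\omega|^2-2|\iota_{\nabla f}\omega|^2+2\scal T{\tilde P}\Big]e^{mf}\,dg .
\]
\end{theorem}

\begin{proof}
From \eqref{eq:frames} we get $\sum_\alpha\nabla_{V_\alpha}V_\alpha=0$ and $\sum_\alpha V_\alpha(x_\alpha)=n$. Hence
\[
\sum_\alpha\sigma_\alpha^2=|\nabla f|^2+1,\qquad\sum_\alpha V_\alpha(\sigma_\alpha)=\Delta f-n .
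\]
Since $m-n=-2p$, Lemma~\ref{lem:second} yields
\begin{equation}\label{eq:orbit}
\sum_\alpha E''_{V_\alpha}(0)=\frac m2\int_{S^n}\big(\Delta f+m|\nabla f|^2-2p\big)|\omega|^2e^{mf}\,dg .
\end{equation}
Subtracting $m$ times the identity in Lemma~\ref{lem:first}, we obtain
\[
\sum_\alpha E''_{V_\alpha}(0)-mE'_{\nabla f}(0)=m\int_{S^n}\big(\scal T{\Hess f}-p|\omega|^2\big)e^{mf}\,dg .
\]
Finally, Proposition~\ref{prop:conf}(ii) and $\tr T=p|\omega|^2$ give
\[
\scal T{\Hess f}=\frac p2\big(1-|\nabla f|^2\big)|\omega|^2+|\iota_{\nabla f}\omega|^2-\scal T{\tilde P}.
\]
Inserting this into the previous identity concludes the proof.
\end{proof}

By Lemma~\ref{lem:inner} and Theorem~\ref{thm:traceDomain}, every stable critical point with $n>2p$ satisfies
\begin{equation}\label{eq:stable}
\int_{S^n}\Big[p\big(1+|\nabla f|^2\big)|\omega|^2-2|\iota_{\nabla f}\omega|^2+2\scal T{\tilde P}\Big]e^{mf}\,dg\le0 .
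\end{equation}
We will also use the elementary bound $|\iota_{\nabla f}\omega|^2\le|\nabla f|^2|\omega|^2$. It is immediate in an orthonormal frame whose first vector is parallel to $\nabla f$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) follows from Theorem~\ref{thm:scalar}, since nonnegative sectional curvature implies (a) for $n\ge6$ and (b) for $n=5$.

For part (i), let $\omega=F$ be the curvature of a stable Yang--Mills connection. Here $p=2$ and $m=n-4>0$. At a given point, choose a $g$-orthonormal basis $\{E_i\}$ that diagonalizes $\tilde P$. By Proposition~\ref{prop:conf}(iii),
\[
\scal T{\tilde P}=\sum_{i<j}\big(\tilde P(E_i,E_i)+\tilde P(E_j,E_j)\big)|F_{ij}|^2=e^{2f}\sum_{i<j}\tilde K(E_i,E_j)|F_{ij}|^2\ge0 .
\]
Moreover, $2|\nabla f|^2|F|^2-2|\iota_{\nabla f}F|^2\ge0$. The bracket in \eqref{eq:stable} is therefore at least $2|F|^2$, and $F=0$.
\end{proof}

\begin{remark}
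Identity \eqref{eq:orbit} by itself excludes nonflat stable connections when $\Delta f+(n-4)|\nabla f|^2<4$. This is a condition on the conformal factor, in the spirit of \cite{HW26a}. Tracing Proposition~\ref{prop:conf}(ii), we can rewrite it as
\[
\frac{n-8}2+\frac{n-6}2|\nabla f|^2<e^{2f}\tilde J .
\]
So for $n=5,6$ nonnegative scalar curvature already suffices in Theorem~\ref{thm:main}(i). For $n\ge8$ the condition fails at every point where $\gc$ is flat, and the first variation term in Theorem~\ref{thm:traceDomain} is needed.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
If $\gc$ is $\frac12$-pinched and $X,Y,Z$ are $\gc$-orthonormal, Proposition~\ref{prop:conf}(iii) gives
\[
2\tilde P(X,X)=\tilde K(X,Y)+\tilde K(X,Z)-\tilde K(Y,Z)\ge2\tilde K_{\min}-\tilde K_{\max}>0 .
\]
It is thus enough to treat the case $\tilde P\ge0$. Choose the reference metric as in Lemma~\ref{lem:centre}, and let $\omega=du$ for a stable harmonic map $u$. Here $p=1$ and $m=n-2>0$. Since $T$ and $\tilde P$ are both nonnegative, $\scal T{\tilde P}\ge0$. The bracket in \eqref{eq:stable} is then at least $(1-|\nabla f|^2)|du|^2$. As $|\nabla f|<1$ everywhere, $du=0$.
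\end{proof}

We conclude by showing that Theorem~\ref{thm:scalar} does not extend to lower dimensions.

\begin{proposition}\label{prop:sharp}
For $n=3$ and $n=4$ there is a metric $\gc$ on $S^n$, conformal to the round one and with nonnegative scalar curvature, that admits a nonconstant stable harmonic map $S^2\to(S^n,\gc)$. For $n=4$, this metric also satisfies the curvature inequality in Theorem~\ref{thm:scalar}{\normalfont(b)}.
\end{proposition}

\begin{proof}
Let $\rho=(x_1^2+x_2^2+x_3^2)^{1/2}$. On $\{\rho>0\}$ the metric $\rho^{-2}g$ is the product $S^2\times\mathbb H^{n-2}$, where $\mathbb H^1=\R$. Its scalar curvature is $2-(n-2)(n-3)\ge0$. Hence $U=\rho^{-(n-2)/2}$ satisfies $\mathcal YU\ge0$, where $\mathcal Y=-\Delta+\frac{n(n-2)}4$ is the conformal Laplacian.

Choose a smooth, concave, nondecreasing function $\chi$ on $[0,\infty)$ that equals $t$ for $t\le2$ and is constant for $t\ge3$. Then $\chi(U)$ extends to a smooth positive function on $S^n$, constant near $\{\rho=0\}$. Concavity gives $\chi(t)\ge t\chi'(t)$, so
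\[
\mathcal Y\big(\chi(U)\big)=\chi'(U)\,\mathcal YU-\chi''(U)|\nabla U|^2+\tfrac{n(n-2)}4\big(\chi(U)-U\chi'(U)\big)\ge0 .
\]
Thus $\gc=\chi(U)^{4/(n-2)}g$ has nonnegative scalar curvature. For $n=4$, Proposition~\ref{prop:conf}(iii) gives $\tilde K(E_1,E_2)+\tilde K(E_3,E_4)=\tilde J\ge0$.

Near the two-sphere $\{\rho=1\}$, the metric $\gc$ is the product metric. The inclusion of this sphere is therefore totally geodesic, and its second variation splits into two parts. The normal part is the Dirichlet integral of the normal component. The tangential part is the second variation of the identity map of $S^2$, which minimizes energy in its homotopy class. Both parts are nonnegative, so the inclusion is stable.
\end{proof}

\end{document}
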